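\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\nn}{\mathbb{N}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ff}{\mathbb{F}_2}
\newcommand{\qs}{\sim_{\mathrm{qs}}}
\newcommand{\bA}{\mathbf{A}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\di}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Met}{Met}
\numberwithin{equation}{section}

\begin{document}

\title[Complexity of quasi-symmetric classification]
{The complexity of the quasi-symmetric classification of Cantor metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

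\begin{abstract}
Cantor metric spaces fall into eight types, according to whether they are doubling, uniformly disconnected, and uniformly perfect. David and Semmes showed that one type is a single quasi-symmetry class, and Ishiki showed that each of the other seven contains continuum many classes. We determine the classification problem for each of these seven types up to Borel bireducibility. For the three uniformly perfect types it is bireducible with $\rr^{\nn}/\ell^{\infty}$. For the other four it is a complete analytic equivalence relation. The same dichotomy holds when the three closed sets on which the properties fail locally are prescribed arbitrarily, provided that they are not all empty. As a consequence, there is a doubling ultrametric Cantor space whose quasi-symmetry class is not Borel.
\end{abstract}
\maketitle

\section{Introduction}

Let $\eta$ be a homeomorphism of $[0,\infty)$. A homeomorphism $f:(X,d)\to(Y,d')$ is \emph{$\eta$-quasi-symmetric} if
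\[
\frac{d'(f(\xi),f(\zeta))}{d'(f(\xi),f(\chi))}\le
\eta\left(\frac{d(\xi,\zeta)}{d(\xi,\chi)}\right)
\]
whenever $\xi,\zeta,\chi\in X$ are distinct. Two spaces are \emph{quasi-symmetrically equivalent} if such $f$ and $\eta$ exist, and the equivalence classes are called \emph{conformal gauges}. Three basic invariants of a gauge are the doubling property ($D$), uniform disconnectedness ($UD$), and uniform perfectness ($UP$).

Following Ishiki \cite{I1}, we record these three properties, in this order, by a \emph{type} $(u,v,w)\in\{0,1\}^3$, where $1$ means that the property holds. The types other than $(1,1,1)$ are called \emph{exotic}. By a theorem of David and Semmes \cite[Proposition 15.11]{DS}, the Cantor metric spaces of type $(1,1,1)$ form one gauge. The main theorem of \cite{I1} says that those of any exotic type form exactly $2^{\aleph_0}$ gauges. Later work describes how the types are distributed in the space of metrics \cite{I2}, and which generalized Cantor sets in the line are quasiconformally standard \cite{Sh}.

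The number of gauges does not tell us what kind of invariants are needed to distinguish them. That is measured by Borel reducibility, and in this paper we determine the position of each exotic type in the Borel reducibility order.

Let $\Gamma=2^{\nn}$. Let $\Met$ be the Polish space of all metrics inducing the topology of $\Gamma$, with the topology of uniform convergence, and let $\Met(u,v,w)$ be the Borel subset of metrics of type $(u,v,w)$. We write $d\qs d'$ if $(\Gamma,d)$ and $(\Gamma,d')$ are quasi-symmetrically equivalent.

\begin{df}
Let $E$ and $F$ be equivalence relations on standard Borel spaces. We say that $E$ is \emph{Borel reducible} to $F$ if there is a Borel map $\varphi$ such that $xEy$ holds exactly when $\varphi(x)F\varphi(y)$. They are \emph{Borel bireducible} if each is Borel reducible to the other. An analytic equivalence relation is \emph{complete analytic} if every analytic equivalence relation is Borel reducible to it. We denote by $\ell^{\infty}$ the relation $\sup_n|x_n-y_n|<\infty$ on $\rr^{\nn}$.
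\end{df}

Our main result is the following dichotomy.

\begin{thm}\label{thm:types}
Let $(u,v,w)$ be an exotic type.
\begin{enumerate}
\item If $w=1$, then $\qs$ on $\Met(u,v,w)$ is Borel bireducible with $\ell^{\infty}$.
\item If $w=0$, then $\qs$ on $\Met(u,v,w)$ is a complete analytic equivalence relation.
\end{enumerate}
\end{thm}

Thus, if uniform perfectness alone is removed from the David--Semmes theorem, the classification becomes as hard as any analytic classification problem.

For $P\in\{D,UD,UP\}$, let $S_P(d)$ be the closed set of points having no neighborhood with the property $P$. We call it a \emph{singular set}. The gauges in \cite{I1} are distinguished by the homeomorphism types of their singular sets. The same paper constructs, for each exotic type, one \emph{totally exotic} space, meaning that every non-empty singular set is the whole space. We show that fixing the singular sets does not simplify the classification at all.

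\begin{df}
For a triple $\bA=(A_D,A_{UD},A_{UP})$ of closed subsets of $\Gamma$, put
\[
\Met(\bA)=\{\,d\in\Met\mid S_P(d)=A_P\text{ for all }P\in\{D,UD,UP\}\,\}.
\]
\end{df}

\begin{thm}\label{thm:sing}
Let $\bA$ be any triple of closed subsets of $\Gamma$, not all empty. Then $\Met(\bA)$ is a non-empty Borel set, and the following hold.
\begin{enumerate}
\item If $A_{UP}=\emptyset$, then $\qs$ on $\Met(\bA)$ is Borel bireducible with $\ell^{\infty}$.
\item If $A_{UP}\neq\emptyset$, then $\qs$ on $\Met(\bA)$ is a complete analytic equivalence relation.
\end{enumerate}
The reductions into $\Met(\bA)$ can be chosen so that their values are ultrametrics if $A_{UD}=\emptyset$, and are bi-Lipschitz embeddable in $\rr$ if $A_D=\emptyset$.
\end{thm}

In particular, Theorem \ref{thm:types} remains true for totally exotic spaces. The first part of the next corollary already contains both of the results of \cite{I1} quoted above.

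\begin{cor}\label{cor:main}
Let $\bA$ be as in Theorem \ref{thm:sing}.
\begin{enumerate}
\item The set $\Met(\bA)$ meets exactly $2^{\aleph_0}$ gauges.
\item The relation $\qs$ on $\Met(\bA)$ is not Borel reducible to the orbit relation of any Borel action of a Polish group. In particular, it is reducible neither to isomorphism of countable structures nor to homeomorphism of compact metrizable spaces.
\item Some $d\in\Met(\bA)$ has a non-Borel $\qs$-class in $\Met$ if and only if $A_{UP}\ne\emptyset$.
\end{enumerate}
\end{cor}

By (3), some doubling ultrametric Cantor space admits no characterization up to quasi-symmetry by Borel conditions on the metric, such as the three conditions of David and Semmes.

To our knowledge, the Borel complexity of quasi-symmetric equivalence has not been determined before. The closest results concern other relations. Rosendal \cite{R} proved that bi-Lipschitz equivalence of compact metric spaces is bireducible with $\ell^{\infty}$, and Thomas \cite{T} proved the same for quasi-isometry of connected locally finite graphs. Zielinski \cite{Z} proved that homeomorphism of compact metric spaces is bireducible with the complete orbit relation. Ferenczi, Louveau and Rosendal \cite{FLR} proved that uniform homeomorphism of complete separable metric spaces is complete analytic. By Theorem \ref{thm:types}, quasi-symmetry reaches this maximal complexity already on compact spaces. There it is strictly more complex than both bi-Lipschitz equivalence and homeomorphism, although it lies between them as a relation.

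We outline the proof. We use \emph{block spaces}, a tree-indexed variant of the sequentially metrized Cantor spaces and kaleidoscope spaces of \cite{I1}. Inserting finite patterns into the binary tree produces any prescribed singular sets. In the uniformly perfect case, a quasi-symmetric map preserves the sizes of large blocks up to a bounded factor, and this encodes $\ell^{\infty}$. The matching upper bound adapts Gromov's idea of describing a compact space by its distance matrices, which is used for bi-Lipschitz equivalence in \cite{R}.

In the other case, we represent an analytic equivalence relation by paths in finite graphs with vector-valued costs. This idea comes from the normal form of Louveau and Rosendal \cite{LR}; see also \cite{R} and \cite[Theorem 8]{FLR}. We write the costs into the sizes of the gaps of a Cantor space. The cycle spaces of the graphs act by tree automorphisms, and the distortion function $\eta$ plays the role of the existential witness in the analytic relation.

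Section \ref{sec:pre} collects background material, and Section \ref{sec:block} develops block spaces. In Section \ref{sec:sing} we realize prescribed singular sets. Sections \ref{sec:up} and \ref{sec:nonup} treat the two sides of the dichotomy, and Section \ref{sec:proofs} completes the proofs.

\section{Preliminaries}\label{sec:pre}

We put $\nn=\{1,2,\dots\}$. The set of binary words of length $n$ is $\{0,1\}^n$. For a word $s$, we write $|s|$ for its length, $s|n$ for its prefix of length $n$, and $[s]\subset\Gamma$ for the cylinder of its infinite extensions. Juxtaposition denotes concatenation.

\subsection{Quasi-symmetric Maps}
Let $f:(X,d)\to(Y,d')$ be a homeomorphism. For a triple of distinct points of $X$, write
\[
q=\frac{d(\xi,\zeta)}{d(\xi,\chi)},\qquad
q'=\frac{d'(f(\xi),f(\zeta))}{d'(f(\xi),f(\chi))}.
\]
Put $\eta_f(\tau)=\sup\{\,q'\mid q<\tau\,\}$, with $\sup\emptyset=0$. A finite non-decreasing function on $(0,\infty)$ tending to $0$ at $0$ is dominated by a homeomorphism of $[0,\infty)$. Hence $f$ is quasi-symmetric if and only if $\eta_f$ is finite and $\eta_f(0+)=0$. Exchanging $\zeta$ and $\chi$ inverts both $q$ and $q'$, so we obtain:

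\begin{lem}\label{lem:seq}
Suppose that, along every sequence of triples, $q\to0$ if and only if $q'\to0$. Then $f$ is quasi-symmetric.
\end{lem}

The inverse of a quasi-symmetric homeomorphism is quasi-symmetric. We always choose one $\eta$ that works for both $f$ and $f^{-1}$.

\subsection{The Three Properties}
A metric space $X$ is \emph{doubling} if, for some $N$, every ball is covered by $N$ balls of half its radius. A \emph{$\delta$-chain} is a sequence $\xi_0,\dots,\xi_m$ with $\xi_0\ne\xi_m$ and $d(\xi_{i-1},\xi_i)\le\delta d(\xi_0,\xi_m)$ for all $i$. The space is \emph{uniformly disconnected} if it has no $\delta$-chain for some $\delta>0$. It is \emph{uniformly perfect} if there is $c>0$ such that for all $\xi\in X$ and $r\in(0,\di X)$ some $\zeta\in X$ satisfies $cr\le d(\xi,\zeta)\le r$.

We use the following theorem of Tukia and V\"ais\"al\"a.

\begin{thm}[{\cite{TV}, see \cite[Theorem 11.3]{H}}]\label{thm:power}
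A quasi-symmetric homeomorphism defined on a uniformly perfect space is $\eta$-quasi-symmetric with $\eta(\tau)=C\max\{\tau^{\alpha},\tau^{1/\alpha}\}$ for some $C\ge1$ and $\alpha\in(0,1]$.
\end{thm}

\begin{lem}\label{lem:local}
Let $d\in\Met$ and $P\in\{D,UD,UP\}$. A non-empty clopen set $U\subset\Gamma$ has $P$ if and only if $U\cap S_P(d)=\emptyset$.
\end{lem}
\begin{proof}
Necessity is clear. If a subset $N$ of $\Gamma$ has $P$, then so does every non-empty clopen subset $V$ of $\Gamma$ contained in $N$. Indeed, $D$ and $UD$ are hereditary. For $UP$, all sufficiently small balls centered in $V$ lie in $V$, and in a bounded space it suffices to check small radii.

Thus, if $U\cap S_P(d)=\emptyset$, compactness gives a finite partition of $U$ into clopen sets with $P$. The space $U$ is bi-Lipschitz equivalent to their direct sum, and $P$ passes to finite direct sums of Cantor spaces \cite[Section 2]{I1}.
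\end{proof}

\subsection{Borel Reducibility}
We refer to \cite{Ke} for descriptive set theory. Every continuous metric on $\Gamma$ induces its topology, so $\Met$ is a $G_{\delta}$ subset of $C(\Gamma^2)$, and is Polish.

\begin{lem}\label{lem:borel}
The sets $\Met(u,v,w)$ and $\Met(\bA)$ are Borel, and $\qs$ is analytic.
\end{lem}
\begin{proof}
Each of the three properties defines an $F_{\sigma}$ set of metrics on a Cantor space \cite[Theorems 1.1, 1.2 and 1.4]{I2}. By Lemma \ref{lem:local}, the condition $S_P(d)=A_P$ says that each of the countably many non-empty clopen sets has $P$ exactly when it misses $A_P$. This proves the first assertion.

For fixed $\tau$, the number $\eta_f(\tau)$ is a lower semicontinuous function of $(d,d',f)\in\Met^2\times\mathrm{Homeo}(\Gamma)$. So the triples for which $f$ is quasi-symmetric form a Borel set, and $\qs$ is its projection.
\end{proof}

Put $Q=\prod_{n\in\nn}\{0,\dots,n\}$. We need two known results.

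\begin{thm}[{\cite[Proposition 19]{R}}]\label{thm:ros}
The relation $\ell^{\infty}$ is Borel bireducible with its restriction to $Q$. Every $\sigma$-compact equivalence relation on a Polish space is Borel reducible to it.
\end{thm}

\begin{thm}[\cite{KL}]\label{thm:kl}
The relation $E_1$ of eventual equality on $\Gamma^{\nn}$ is not Borel reducible to the orbit relation of any Borel action of a Polish group.
\end{thm}

\section{Block Spaces}\label{sec:block}

\subsection{Generalities}
We consider two metrics on $\{0,1\}^k$. In the \emph{discrete} metric, all non-zero distances are $1$. The \emph{linear} metric is obtained by identifying $\{0,1\}^k$ with $\{0,1,\dots,2^k-1\}\subset\rr$ through binary expansion, the first digit being the most significant. For $k=1$ the two coincide.

\begin{df}
A \emph{block tree} is a set $T$ of binary words, called \emph{nodes}, with the following data.
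\begin{enumerate}
\item Each node $t$ has a \emph{width} $k(t)\in\nn$. Its \emph{children} are the words $ta$ with $a\in\{0,1\}^{k(t)}$. The set $T$ consists of the empty word, called the \emph{root}, and its descendants.
\item Each node $t$ carries a metric $\rho_t$ on $\{0,1\}^{k(t)}$, which is discrete or linear. We call $t$ discrete or linear accordingly.
\item Each node $t$ other than the root has a real \emph{weight} $\omega(t)\ge4$.
\end{enumerate}
Writing $t^-$ for the parent of $t$, define
\[
r_{\emptyset}=1,\qquad \delta_t=\frac{r_t}{\max\rho_t},\qquad
r_t=\frac{\delta_{t^-}}{\omega(t)}.
\]
For distinct $\xi,\zeta\in\Gamma$ there is a unique node $t$ with distinct children $ta$ and $tb$ such that $\xi\in[ta]$ and $\zeta\in[tb]$. We say that $\xi$ and $\zeta$ \emph{split at $t$}, and we put
\[
d(\xi,\zeta)=\delta_t\,\rho_t(a,b).
\]
We call $(\Gamma,d)$ the \emph{block space} of $T$.
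\end{df}

A node $j\ge1$ generations below $t$ has $r$-value at most $4^{-j}\delta_t$. To check the triangle inequality for three distinct points, take the longest node $t$ that is a prefix of all of them. Either they lie in three different children of $t$, or they form an isosceles triangle with base at most $\delta_t/4$ and legs at least $\delta_t$. The inequality holds in both cases. It follows that $d\in\Met$ and
\begin{equation}\label{eq:cyl}
\di[t]=r_t,\qquad \dist([t],\Gamma\setminus[t])=\delta_{t^-}=\omega(t)r_t,
\end{equation}
the latter for $t\neq\emptyset$.

A node is \emph{wide} if its width is at least $2$. A \emph{transversal} of $t$ is a set consisting of one point from the cylinder of each child of $t$. It is isometric to $(\{0,1\}^{k(t)},\delta_t\rho_t)$. In particular, any two of its points are joined within it by steps of length exactly $\delta_t$.

\begin{lem}\label{lem:prop}
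For a block space, the following hold.
\begin{enumerate}
\item If all nodes are linear, then it is bi-Lipschitz embeddable in $\rr$, and hence doubling.
\item If all nodes are discrete, then it is ultrametric, and hence uniformly disconnected.
\item If the weights are bounded, then it is uniformly perfect.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Put $\phi(\xi)=\sum\delta_t\,a$, where the sum is over all nodes $t$ and children $ta$ that are prefixes of $\xi$, and $a$ is read as an integer. The terms after the one for $t$ have sum in $[0,\delta_t/3]$. Therefore
\[
\tfrac23 d(\xi,\zeta)\le|\phi(\xi)-\phi(\zeta)|\le\tfrac43 d(\xi,\zeta).
\]

(2) This follows from the description of triangles above.

(3) Fix $\xi$. If the node $t$ is a prefix of $\xi$, the distances from $\xi$ to points splitting from it at $t$ are $\delta_t,2\delta_t,\dots,m\delta_t$ for some $m$ with $m\delta_t\ge r_t/2$. So the non-zero distances from $\xi$ form a decreasing null sequence which starts at $1/2$ or more, and in which consecutive terms have ratio at most $2\sup\omega$.
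\end{proof}

\subsection{Quasi-symmetric Maps between Block Spaces}
In this subsection, $(\Gamma,d)$ and $(\Gamma,d')$ are the block spaces of $T$ and $T'$. Primes indicate the data of $T'$. We begin with a way to construct quasi-symmetric maps.

\begin{lem}\label{lem:reweight}
Let $\Phi:T\to T'$ be an isomorphism of rooted trees which, for every $t$, is an isometry from the children of $t$ with $\rho_t$ to the children of $\Phi(t)$ with $\rho'_{\Phi(t)}$. Suppose that a non-decreasing function $\theta:[4,\infty)\to[4,\infty)$ satisfies
\[
\omega'(\Phi(t))\le\theta(\omega(t)),\qquad \omega(t)\le\theta(\omega'(\Phi(t)))
\]
for all $t\ne\emptyset$. Then the induced homeomorphism $(\Gamma,d)\to(\Gamma,d')$ is quasi-symmetric.
\end{lem}
\begin{proof}
Take distinct $\xi,\zeta,\chi$, and define $q,q'$ as in Section \ref{sec:pre}. If $(\xi,\zeta)$ and $(\xi,\chi)$ split at the same node, then $q=q'$. If $(\xi,\zeta)$ splits earlier, then $q,q'\ge4$.

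In the remaining case, let $t_0,\dots,t_j$ be the consecutive nodes from the splitting node of $(\xi,\chi)$ down to that of $(\xi,\zeta)$. Then
\[
q=\frac{c}{\prod_{i=1}^j\omega(t_i)},\qquad
q'=\frac{c}{\prod_{i=1}^j\omega'(\Phi(t_i))}
\]
with the same $c\in(0,1]$, since $c$ involves only the metrics $\rho_{t_i}$. We have $c\ge q$, $\omega(t_i)\le1/q$ and $j\le\log_4(1/q)$. Hence
\[
q'\ge q\,\theta(1/q)^{-\log_4(1/q)}.
\]
The same holds with $q$ and $q'$ exchanged, so Lemma \ref{lem:seq} applies.
\end{proof}

Next we show that cylinders of large weight are preserved.

\begin{lem}\label{lem:heavy}
Let $f:(\Gamma,d)\to(\Gamma,d')$ be $\eta$-quasi-symmetric, and put $\Theta(M)=1/\eta^{-1}(1/(2M))$ for $M\ge1$. If $\omega(t)>\Theta(M)$, then $f([t])=[t']$ for a node $t'\in T'$ with $\omega'(t')>M$. Consequently, whenever $f([t])=[t']$ for nodes other than the roots, we have $\omega(t)\le\Theta(\omega'(t'))$.
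\end{lem}
\begin{proof}
Put $B=f([t])$. For $\xi,\zeta\in[t]$ and $\chi\notin[t]$, we have $d(\xi,\zeta)\le d(\xi,\chi)/\omega(t)$ by \eqref{eq:cyl}. Hence $\di B\le2\eta(1/\omega(t))\,d'(f(\xi),f(\chi))$, and so
\begin{equation}\label{eq:isol}
\dist(B,\Gamma\setminus B)>M\di B.
\end{equation}
Let $t'$ be the longest node of $T'$ with $B\subset[t']$. Then $\di B\ge\delta'_{t'}$. Any two points of $[t']$ are joined by steps of length at most $\delta'_{t'}$, and by \eqref{eq:isol} no such step leaves $B$. Thus $B=[t']$, and \eqref{eq:cyl} gives $\omega'(t')>M$. For the last assertion, take $M=\omega'(t')$.
\end{proof}

Finally we control the images of transversals. The \emph{$C$-window} at a node $t$ consists of $t$ and its descendants at most $C$ generations below it. A set $Z\subset\Gamma$ \emph{splits in} a window if every two distinct points of $Z$ split at a node of that window.

\begin{lem}\label{lem:window}
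For every $\eta$ there is $C\in\nn$ with the following property. If $f:(\Gamma,d)\to(\Gamma,d')$ is $\eta$-quasi-symmetric and $Z$ is a transversal of a node $t\in T$, then $f(Z)$ splits in a $C$-window of $T'$.
\end{lem}
\begin{proof}
Let $t'$ be the longest node of $T'$ with $f(Z)\subset[t']$. Put $\delta=\delta_t$ and $\delta'=\delta'_{t'}$. Let $\xi,\zeta\in Z$ be distinct points whose images do not split at $t'$. Their images then lie in the cylinder $B$ of one child of $t'$.

Since $Z\cap f^{-1}(B)$ is a non-empty proper subset of $Z$, there are $a,b\in Z$ with $f(a)\in B$, $f(b)\notin B$ and $d(a,b)=\delta$. If $\xi\ne a$, then
\[
\delta'\le d'(f(a),f(b))\le\eta\left(\frac{\delta}{d(a,\xi)}\right)d'(f(a),f(\xi))
\le\eta\left(\frac{\delta}{d(a,\xi)}\right)\delta'.
\]
So in any case $d(a,\xi)\le\delta/\eta^{-1}(1)$. With $H=1+1/\eta^{-1}(1)$, we get $d(\xi,b)\le H\delta\le Hd(\xi,\zeta)$. Therefore
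\[
\delta'\le d'(f(\xi),f(b))\le\eta(H)\,d'(f(\xi),f(\zeta)).
\]
If $f(\xi)$ and $f(\zeta)$ split $j$ generations below $t'$, it follows that $4^j\le\eta(H)$.
\end{proof}

\section{Prescribed Singular Sets}\label{sec:sing}

From now on, fix a triple $\bA$ of closed sets, not all empty. Let $P_1,P_2,\dots$ be a periodic enumeration of the properties $P$ with $A_P\ne\emptyset$.

\begin{df}\label{def:pattern}
A \emph{pattern of length $L$} is a finite initial part of a block tree whose leaves are exactly the words of length $L$. It specifies the widths and metrics of its nodes other than the leaves, and the weights of its nodes other than the root. A pattern is \emph{admissible at stage $n$} if the following hold.
\begin{enumerate}
\item If $P_n=D$, then all its metrics are discrete, its weights are at most $32$, and its root has width at least $n$.
\item If $P_n=UD$, then all its metrics are linear, its weights are at most $32$, and its root has width at least $n$.
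\item If $P_n=UP$, then all its widths are $1$, and the children of its root have weight $4n$.
\end{enumerate}
\end{df}

We now choose the places where patterns will be inserted. Call a word $s$ \emph{pure} if, for each $P$, the cylinder $[s]$ is contained in $A_P$ or disjoint from it. Extensions of pure words are pure. Every word has a pure extension, because the boundaries of the closed sets $A_P$ are nowhere dense.

Suppose that lengths $L_1,L_2,\ldots\in\nn$ are given. Choose integers $p_n>n$ with
\begin{equation}\label{eq:spacing}
p_{n+1}\ge p_n+L_n+n+1,
\end{equation}
so large that every word of length $n$ has a pure extension of length $p_n$ ending in the digit $1$. Put
\[
\Sigma_n=\{\,s\in\{0,1\}^{p_n}\mid s\text{ is pure, $s$ ends in $1$, and }[s|n]\cap A_{P_n}\ne\emptyset\,\}.
\]
Each $\Sigma_n$ is non-empty. These choices depend only on $\bA$ and $(L_n)$.

\begin{df}
For each $n$, let $\Pi_n$ be a pattern of length $L_n$ which is admissible at stage $n$. Form a block tree by placing a copy of $\Pi_n$ with its root at $s$, for every $n$ and every $s\in\Sigma_n$. All widths not specified by these copies are $1$, and all weights not specified by them are $4$. We call the resulting metric the \emph{metric assembled from $(\Pi_n)$}. The nodes of the copies of $\Pi_n$ are the \emph{nodes of stage $n$}.
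\end{df}

By \eqref{eq:spacing}, the copies do not overlap, and every word with length in $[p_n+L_n,p_{n+1}]$ is a node.

\begin{rmk}\label{rmk:cont}
If two such sequences of patterns agree up to stage $n$, then the assembled metrics differ only on pairs with a common prefix of length $p_{n+1}$. So they differ by at most $4^{-n}$.
\end{rmk}

\begin{prop}\label{prop:sing}
Every assembled metric $d$ belongs to $\Met(\bA)$. It is an ultrametric if $A_{UD}=\emptyset$, and it is bi-Lipschitz embeddable in $\rr$ if $A_D=\emptyset$.
\end{prop}
\begin{proof}
Let $\xi\in A_P$, and let $N$ be a neighborhood of $\xi$. For each $n$ with $P_n=P$, some $s\in\Sigma_n$ extends $\xi|n$, and $[s]\subset N$ when $n$ is large. If $P=D$, a transversal of $s$ is an equilateral set with at least $2^n$ points. If $P=UD$, a transversal of $s$ is a $(2^n-1)^{-1}$-chain. If $P=UP$, then no distance from a point of $[s0]$ lies in the interval $(\delta_s/(4n),\delta_s)$, while $\delta_s\le\di N$. Since $n$ is arbitrarily large, $N$ fails $P$ in each case. Thus $A_P\subset S_P(d)$.

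Let $\xi\notin A_P$. Choose $m$ with $[\xi|m]\cap A_P=\emptyset$, and put $t=\xi|p_m$. The nodes of stages before $m$ are shorter than $t$. If $n\ge m$ and $P_n=P$, then no member of $\Sigma_n$ extends $\xi|m$. Hence the subtree at $t$ contains no node of a stage $n$ with $P_n=P$. According as $P$ is $D$, $UD$ or $UP$, this subtree has only linear nodes, only discrete nodes, or only weights at most $32$. By Lemma \ref{lem:prop}, the neighborhood $[t]$ of $\xi$ has $P$. Thus $S_P(d)=A_P$.

The last assertion also follows from Lemma \ref{lem:prop}.
\end{proof}

\section{Uniformly Perfect Cantor Metric Spaces}\label{sec:up}

\subsection{Complete Invariants}

\begin{prop}\label{prop:upper}
The relation $\qs$ on the set of all uniformly perfect metrics in $\Met$ is Borel reducible to $\ell^{\infty}$.
\end{prop}
\begin{proof}
Put $\psi(\tau)=\log(1+\log\max\{1,\tau\})$. For $d\in\Met$ and distinct points $\xi_1,\dots,\xi_n$, consider the numbers
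\begin{equation}\label{eq:numbers}
\frac{d(\xi_i,\xi_j)}{d(\xi_i,\xi_k)},\qquad
\frac1{d(\xi_i,\xi_j)},\qquad \frac1{R_i}.
\end{equation}
Here the indices in each expression are distinct, and
\[
R_i=\max_{\chi\in\Gamma}\min_{j\le i}d(\chi,\xi_j)>0.
\]
Applying $\psi$ to these numbers gives a vector in a space $\rr^{N_n}$, which we equip with the maximum norm. Let $V_n(d)\subset\rr^{N_n}$ be the set of the vectors arising from all $n$-tuples of distinct points. We claim that, for uniformly perfect $d$ and $d'$,
\begin{equation}\label{eq:haus}
d\qs d'\iff\sup_n d_H(V_n(d),V_n(d'))<\infty,
\end{equation}
where $d_H$ is the Hausdorff distance.

Let $f:(\Gamma,d)\to(\Gamma,d')$ be quasi-symmetric. By Theorem \ref{thm:power}, both $f$ and $f^{-1}$ have a distortion function $\eta$ of power form. Each point is at distance at least $\di(\Gamma,d)/2$ from some other point, so
\[
d'(f(\xi),f(\zeta))\le\eta\bigl(2d(\xi,\zeta)/\di(\Gamma,d)\bigr)\di(\Gamma,d').
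\]
Thus $f$, and likewise $f^{-1}$, is H\"older continuous. As these maps are onto, the H\"older bounds also apply to the radii $R_i$. Hence there is $K\ge1$, independent of the tuple and its length, such that each number $\tau$ in \eqref{eq:numbers} and its counterpart $\tau'$ for the image tuple satisfy
\[
\tau'\le K\max\{1,\tau\}^K,\qquad \tau\le K\max\{1,\tau'\}^K.
\]
So $|\psi(\tau)-\psi(\tau')|$ is uniformly bounded. This gives the right side of \eqref{eq:haus}.

Conversely, suppose that the supremum is less than $C$. Take a dense sequence $(\xi_i)$ of distinct points. For each $n$, choose a tuple $(\zeta_1^n,\dots,\zeta_n^n)$ whose vector for $d'$ is within $C$ of the vector of $(\xi_1,\dots,\xi_n)$ for $d$. Along a subsequence, $\zeta_i^n\to\zeta_i$ for every $i$. The second numbers in \eqref{eq:numbers} show that the $\zeta_i$ are distinct, so all the inequalities $|\psi(\tau)-\psi(\tau')|\le C$ pass to the limit.

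These inequalities imply that $\tau\to\infty$ if and only if $\tau'\to\infty$. Applied to the third numbers, this shows that $(\zeta_i)$ is dense. Applied to the second, it shows that $\xi_i\mapsto\zeta_i$ and its inverse are uniformly continuous. So this map extends to a homeomorphism $f$. By continuity, $|\psi(q)-\psi(q')|\le C$ for all triples of distinct points, and the same holds for $1/q$ and $1/q'$. By Lemma \ref{lem:seq}, $f$ is quasi-symmetric. This proves \eqref{eq:haus}.

For non-empty $V,V'\subset\rr^N$, we have
\[
d_H(V,V')=\sup_{z\in\mathbb{Q}^N}|\dist(z,V)-\dist(z,V')|.
\]
Hence $d\mapsto(\dist(z,V_n(d)))_{n\in\nn,\,z\in\mathbb{Q}^{N_n}}$ is a reduction to $\ell^{\infty}$. Each coordinate is an infimum of continuous functions of $d$, so the reduction is Borel.
\end{proof}

\subsection{Encoding by Widths}
We define patterns in which the width of the root varies while the size of the leaves stays fixed.

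\begin{df}\label{def:wide}
Let $P_n\in\{D,UD\}$ and $0\le m\le n$. Put $L_n=(n+1)^2$ and $k=n^2+m+1$. Put $\varepsilon=0$ if $P_n=D$, and $\varepsilon=1$ if $P_n=UD$. The pattern $\Lambda_n(m)$ has length $L_n$. Its root has width $k$, and is discrete if $\varepsilon=0$ and linear if $\varepsilon=1$. All other widths are $1$. The weights are determined by requiring that each node $t$ of length $j\in[k,L_n]$ have
\[
r_t=2^{-\varepsilon j}\,4^{-1-\lambda_k(j)},\qquad
\lambda_k(j)=\min\{2(j-k),\ j-n^2-1\}.
\]
\end{df}

We have $\delta_{\emptyset}=(2^k-1)^{-\varepsilon}$ and $\lambda_k(k)=0$, and the increments of $\lambda_k$ lie in $[1,2]$. So all weights lie in $[4,32]$, and $\Lambda_n(m)$ is admissible at stage $n$. Also $\lambda_k(L_n)=2n$, so the $r$-value of the leaves does not depend on $m$.

\begin{prop}\label{prop:lower}
Assume $A_{UP}=\emptyset$. For $x\in Q$, let $d_x$ be the metric assembled from $(\Lambda_n(x_n))$. The following are equivalent for $x,y\in Q$.
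\begin{enumerate}
\item $\sup_n|x_n-y_n|<\infty$.
\item The identity $(\Gamma,d_x)\to(\Gamma,d_y)$ is bi-Lipschitz.
\item $d_x\qs d_y$.
\end{enumerate}
\end{prop}
\begin{proof}
$(1)\Rightarrow(2)$. We compare the distances between two distinct leaves in $\Lambda_n(m)$ and in $\Lambda_n(m+1)$. Put $k=n^2+m+1$, and let $j$ be the length of the longest common prefix of the two words.
\begin{itemize}
\item If $j>k$, the ratio of the distances is $4^{\lambda_k(j)-\lambda_{k+1}(j)}\in[1,16]$.
\item If $j=k$, the distances are $2^{-\varepsilon k}/4$ and $(2^{k+1}-1)^{-\varepsilon}$.
\item If $j<k$ and $\varepsilon=0$, both distances are $1$.
\item If $j<k$ and $\varepsilon=1$, they are $l/(2^k-1)$ and $l'/(2^{k+1}-1)$, where $l\ge1$ and $|l'-2l|\le1$.
\end{itemize}
In each case they agree up to a factor of $16$.

Since the size of the leaves is independent of $m$, the number $r_s$ for $s\in\Sigma_n$ is independent of $x$. So is the distance between any two points that do not split at a non-leaf node of an inserted pattern. Hence the identity is $16^M$-bi-Lipschitz, where $M=\sup_n|x_n-y_n|$.

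$(2)\Rightarrow(3)$ is clear.

$(3)\Rightarrow(1)$. Let $f:(\Gamma,d_x)\to(\Gamma,d_y)$ be quasi-symmetric, and take $C$ from Lemma \ref{lem:window} for both $f$ and $f^{-1}$. In the tree of $d_x$, the wide nodes are the members of the sets $\Sigma_n$, with widths $k_n(x)=n^2+x_n+1$. The same holds for $y$.

Call a $C$-window \emph{simple} if its wide nodes, if any, all have the same stage. Suppose that the window at $t$ contains wide nodes of stages $m<m'$. By \eqref{eq:spacing}, the node of stage $m'$ is at least $m'$ generations below $t$. Thus $m'\le C$ and $|t|\le p_C$. So each of the two trees has only finitely many non-simple windows.

If a set $Z$ splits in the window at $t$, then $\card Z$ is at most the number of nodes $C+1$ generations below $t$. Wide nodes of the same stage are incomparable. So if the window is simple and has a wide node of width $k$, then
\begin{equation}\label{eq:count}
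\card Z\le2^{C+k}.
\end{equation}
Also, if no two points of $Z$ split at a wide node, then $Z$ meets at most two children of each node, and $\card Z\le2^{C+1}$.

Let $n$ be large, and let $Z$ be a transversal of some $s\in\Sigma_n$ for $d_x$. The set $f(Z)$ has $2^{k_n(x)}$ points and splits in a window. By the preceding remarks, this window is simple, and two points $f(\xi),f(\zeta)\in f(Z)$ split at a wide node $s'$ of it, say $s'\in\Sigma_m$. By \eqref{eq:count}, $k_n(x)\le C+k_m(y)$.

Extend $\{f(\xi),f(\zeta)\}$ to a transversal $Z'$ of $s'$ for $d_y$. Then $f^{-1}(Z')$ splits in a window. This window contains $s$, because $\xi$ and $\zeta$ split at $s$. Since $n$ is large, it is simple, and \eqref{eq:count} gives $k_m(y)\le C+k_n(x)$.

If $m\ne n$, then $|k_n(x)-k_m(y)|\ge n$. Hence, for all large $n$, we have $m=n$ and $|x_n-y_n|\le C$.
\end{proof}

\section{Non-Uniformly Perfect Cantor Metric Spaces}\label{sec:nonup}

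In this section, we assume $A_{UP}\ne\emptyset$, and we fix an analytic equivalence relation $E$ on $2^{\nn}$.

\subsection{Combinatorial Observation}
We first describe $E$ by finite arrays of positive integers. Words of equal length are added digitwise modulo $2$.

\begin{lem}\label{lem:code}
There are $a_n,b_n\in\nn$ and functions
\[
\ell_{\mu}:\{0,1\}^{a_n}\times\{0,1\}^{b_n}\to\nn\qquad(n\in\nn,\ \mu\in\{0,1\}^n)
\]
such that the following hold for all $x,y\in2^{\nn}$.
\begin{enumerate}
\item If $xEy$, then there are $h_n\in\{0,1\}^{a_n}$ and a non-decreasing $\theta:\nn\to\nn$ such that, for all $n,g,i$,
\[
\ell_{y|n}(g+h_n,i)\le\theta(\ell_{x|n}(g,i)),\qquad
\ell_{x|n}(g,i)\le\theta(\ell_{y|n}(g+h_n,i)).
\]
\item Let $\theta:\nn\to(0,\infty)$. Suppose that for infinitely many $n$ there are $g,g'\in\{0,1\}^{a_n}$ with
\[
\ell_{y|n}(g',i)\le\theta(\ell_{x|n}(g,i))\quad\text{for all }i\in\{0,1\}^{b_n}.
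\]
Then $xEy$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $E$ as the projection of a closed set $F\subset2^{\nn}\times2^{\nn}\times\nn^{\nn}$. Since $E$ is symmetric, we may assume that $F$ is invariant under exchanging the first two coordinates.

We define a finite multigraph $G_n$, with loops, on the vertex set $\{0,1\}^n$. An edge is a triple $e=(\mu,\nu,\sigma)$, with ends $\mu,\nu$ and \emph{cost} $\sigma=\sigma(e)\in\{1,\dots,n\}^n$. The edges are the triples
\begin{equation}\label{eq:edge}
\bigl(x|n,\ y|n,\ (\min\{\alpha_j,n\})_{j\le n}\bigr),\qquad (x,y,\alpha)\in F,
\end{equation}
together with all triples of cost $(n,\dots,n)$.

Let $\mathcal{C}_n$ be the $\ff$-vector space of sets of edges. Let $\partial$ be the linear map from $\mathcal{C}_n$ to the $\ff$-vector space of sets of vertices which sends an edge to the sum of its two ends. The kernel of $\partial$ is non-zero because there are loops. We identify it linearly with $\{0,1\}^{a_n}$. For $c\in\mathcal{C}_n$ and $j\le n$, put
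\[
\|c\|_j=\sum_{e\in c}\sigma_j(e).
\]
Then $\|c+c'\|_j\le\|c\|_j+\|c'\|_j$. For each vertex $\mu$, let $c_{\mu}$ be the edge $(0\cdots0,\mu,(n,\dots,n))$. Choose $b_n\in\nn$ and a surjection $i\mapsto(c(i),j(i))$ from $\{0,1\}^{b_n}$ onto $\mathcal{C}_n\times\{1,\dots,n\}$. Define
\[
\ell_{\mu}(g,i)=j(i)+\|c_{\mu}+g+c(i)\|_{j(i)}.
\]

(1) Take $\alpha$ with $(x,y,\alpha)\in F$, and let $e_n$ be the edge \eqref{eq:edge}. Then $h_n=c_{x|n}+c_{y|n}+e_n$ lies in the kernel of $\partial$, and
\[
|\ell_{y|n}(g+h_n,i)-\ell_{x|n}(g,i)|\le\|e_n\|_{j(i)}\le\alpha_{j(i)}.
\]
Both values of $\ell$ are at least $j(i)$. Hence $\theta(k)=k+\max_{j\le k}\alpha_j$ works.

(2) We may assume $x\ne y$. Take $n,g,g'$ as in the hypothesis, with $n>\theta(1)$ and $x|n\ne y|n$. Put $c^*=c_{x|n}+c_{y|n}+g+g'$. For $j\le n$, choose $i$ with $c(i)=c_{x|n}+g$ and $j(i)=j$. Then $\ell_{x|n}(g,i)=j$ and $\ell_{y|n}(g',i)=j+\|c^*\|_j$. Therefore
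\begin{equation}\label{eq:cost}
\|c^*\|_j\le\theta(j)\qquad(j\le n).
\end{equation}
The only vertices of odd degree in $c^*$ are $x|n$ and $y|n$. So $c^*$ contains a path
\[
x|n=\mu_0^n,\ \mu_1^n,\ \dots,\ \mu_m^n=y|n.
\]
By \eqref{eq:cost}, we have $m\le\theta(1)$, and no edge of the path has cost $(n,\dots,n)$. Hence its $l$-th edge comes, as in \eqref{eq:edge} and up to orientation, from a point $(x^{l,n},y^{l,n},\alpha^{l,n})\in F$ with $x^{l,n}|n=\mu_{l-1}^n$ and $y^{l,n}|n=\mu_l^n$. Again by \eqref{eq:cost}, $\alpha_j^{l,n}\le\theta(j)$ as soon as $n>\max\{j,\theta(j)\}$.

By a diagonal argument, we pass to a subsequence of the $n$ along which $m$ is constant, each $\mu_l^n$ converges digitwise to some $z_l\in2^{\nn}$, and each $\alpha^{l,n}$ converges to some $\alpha^l\in\nn^{\nn}$. Since $F$ is closed, $(z_{l-1},z_l,\alpha^l)\in F$, and so $z_{l-1}Ez_l$. As $z_0=x$ and $z_m=y$, we conclude that $xEy$.
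\end{proof}

\subsection{Encoding by Weights}
Choose pairwise distinct integers $\kappa(n,i)\ge3$, indexed by all pairs with $n\in\nn$ and $i\in\{0,1\}^{b_n}$.

\begin{df}
Let $P_n=UP$ and $\mu\in\{0,1\}^n$. Put
\[
L_n=a_n+b_n+1+\max_i\kappa(n,i).
\]
The pattern $\Omega_n(\mu)$ has length $L_n$, and all its widths are $1$. For $g\in\{0,1\}^{a_n}$, $i\in\{0,1\}^{b_n}$ and a word $z$, its weights are
\[
\omega(gi)=4\ell_{\mu}(g,i),\qquad
\omega(giz)=4\quad\text{if }2\le|z|\le\kappa(n,i).
\]
All its other weights are $4n$.
\end{df}

This pattern is admissible at stage $n$. For $x\in2^{\nn}$, let $d_x$ be the metric assembled from the patterns $\Omega_n(x|n)$ for $P_n=UP$, and $\Lambda_n(0)$ for $P_n\ne UP$. The nodes and the metrics $\rho_t$ do not depend on $x$. Only the weights of the nodes $sgi$ do, where $s\in\Sigma_n$ and $P_n=UP$.

\begin{prop}\label{prop:forward}
If $xEy$, then $d_x\qs d_y$.
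\end{prop}
\begin{proof}
Take $(h_n)$ and $\theta$ from Lemma \ref{lem:code}(1). We define a map $\Phi$ on words. Given a word $t$, for every $n$ with $P_n=UP$ such that $t$ extends a member of $\Sigma_n$, add $h_n$ to the digits of $t$ in the positions $p_n+1,\dots,p_n+a_n$, as far as they are present. The map $\Phi$ preserves lengths and prefixes.

We show that a word $s$ of length $p_m$ lies in $\Sigma_m$ if and only if $\Phi(s)$ does. Suppose $\Phi(s)\ne s$, and let $n<m$ be the first stage at which a digit is changed. Then $s$ and $\Phi(s)$ extend the same pure word $s_0\in\Sigma_n$, so both are pure. They have the same last digit by \eqref{eq:spacing}. Their prefixes of length $m$ either coincide or both extend $s_0$. Since $s_0$ is pure, in either case $[s|m]$ meets $A_{P_m}$ if and only if $[\Phi(s)|m]$ does. This proves the assertion.

It follows that $\Phi\circ\Phi$ is the identity, and that $\Phi$ carries the pattern at $s\in\Sigma_m$ onto the pattern at $\Phi(s)$. If $P_m\ne UP$, it leaves the digits of the pattern unchanged. If $P_m=UP$, it sends $sgiz$ to $\Phi(s)(g+h_m)iz$. Hence $\Phi$ is an isomorphism from the tree of $d_x$ to the tree of $d_y$ which is isometric on the children of each node. It preserves all weights, except that $4\ell_{x|m}(g,i)$ is replaced by $4\ell_{y|m}(g+h_m,i)$. Lemma \ref{lem:reweight} applies with the function $\tau\mapsto\max\{\tau,4\theta(\lceil\tau/4\rceil)\}$.
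\end{proof}

For the converse, we must recognize the nodes $sgi$ from the gauge alone. For $s\in\Sigma_n$ with $P_n=UP$, we call the two children of $sgi$ \emph{markers with label $(n,i)$}. The \emph{exits} of such a marker are its $2^{\kappa(n,i)}$ descendants $\kappa(n,i)$ generations below it. The marker and its exits have weight $4n$, and the nodes strictly between them have weight $4$.

\begin{prop}\label{prop:backward}
If $d_x\qs d_y$, then $xEy$.
\end{prop}
\begin{proof}
Let $f:(\Gamma,d_x)\to(\Gamma,d_y)$ be quasi-symmetric, and take $\Theta$ from Lemma \ref{lem:heavy} for both $f$ and $f^{-1}$. Put $M=\max\{32,\Theta(4)\}$. Call a node \emph{heavy} if its weight exceeds $M$. Below, $n$ ranges over the stages with $P_n=UP$.

\begin{clm}\label{clm:marker}
For all large $n$, the map $f$ sends the cylinder of each marker with label $(n,i)$ onto the cylinder of a marker with the same label.
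\end{clm}
\begin{proof}
Let $t$ be such a marker, with exits $e_1,\dots,e_N$, where $N=2^{\kappa(n,i)}\ge8$. Suppose $4n>\Theta(M)$. By Lemma \ref{lem:heavy}, there are heavy nodes $t'$ and $e'_j$ with $f([t])=[t']$ and $f([e_j])=[e'_j]$. The cylinders $[e'_j]$ partition $[t']$.

No node strictly between $t'$ and $e'_j$ is heavy. Otherwise Lemma \ref{lem:heavy}, applied to $f^{-1}$, would give a node of weight greater than $4$ strictly between $t$ and $e_j$. Say that a heavy proper descendant of $t'$ is \emph{first} if no heavy node lies strictly between it and $t'$. We have shown:
\begin{itemize}
\item[$(*)$] the node $t'$ has exactly $N$ first heavy descendants, and their cylinders cover $[t']$.
\end{itemize}

Since $M\ge32$, the node $t'$ is a non-root node of a pattern of some stage $m$ with $P_m=UP$. There are only finitely many nodes of stages at most $M$, and $f$ is uniformly continuous. So $m>M$ once $n$ is large, uniformly in $t$. In particular, nodes of weight $4m$ are heavy.

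The node $t'$ is not a leaf of its pattern. Indeed, all members of the sets $\Sigma_k$ end in $1$. So if $t'$ were a leaf, all nodes below $t'$ along the point $t'000\cdots$ would have weight $4$, contrary to $(*)$.

Suppose that $t'$ is not a marker. Being heavy, it does not lie strictly between a marker and one of its exits. Hence each of its two children either has weight $4m$, or is the parent of two markers, which have weight $4m$. Then $t'$ has at most four first heavy descendants, contrary to $(*)$.

So $t'$ is a marker, with some label $(m,i')$, and its first heavy descendants are its exits. By $(*)$, $\kappa(m,i')=\kappa(n,i)$, and therefore $(m,i')=(n,i)$.
\end{proof}

Let $n$ be so large that $4n>\Theta(M)$ and Claim \ref{clm:marker} holds for both $f$ and $f^{-1}$. Take $s\in\Sigma_n$ and $g\in\{0,1\}^{a_n}$. The cylinders of the markers of stage $n$ are pairwise disjoint, and $[sg]$ is the union of $2^{b_n+1}$ of them, two for each label $(n,i)$. By the claim, the same is true of $f([sg])$. In particular, $f([sg])$ meets $[s'g']$ for some $s'\in\Sigma_n$ and $g'\in\{0,1\}^{a_n}$.

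The node $sg$ has weight $4n$, so $f([sg])$ is a cylinder by Lemma \ref{lem:heavy}. Thus one of $f([sg])$ and $[s'g']$ contains the other. They consist of the same number of marker cylinders of stage $n$, so they are equal. Taking the two markers with label $(n,i)$ on each side, we obtain $f([sgi])=[s'g'i]$ for every $i$. The last assertion of Lemma \ref{lem:heavy}, applied to $f^{-1}$, gives
\[
4\ell_{y|n}(g',i)\le\Theta(4\ell_{x|n}(g,i))\quad\text{for all }i\in\{0,1\}^{b_n}.
\]
This holds for infinitely many $n$. By Lemma \ref{lem:code}(2), we have $xEy$.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:sing}]
By Lemma \ref{lem:borel}, the set $\Met(\bA)$ is Borel and $\qs$ is analytic on it. By Proposition \ref{prop:sing}, the maps $x\mapsto d_x$ of Sections \ref{sec:up} and \ref{sec:nonup} take values in $\Met(\bA)$, and their values have the additional properties stated in the theorem. These maps are continuous by Remark \ref{rmk:cont}.

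Assume $A_{UP}=\emptyset$. By Proposition \ref{prop:lower} and Theorem \ref{thm:ros}, the relation $\ell^{\infty}$ is Borel reducible to $\qs$ on $\Met(\bA)$. By Lemma \ref{lem:local}, every metric in $\Met(\bA)$ is uniformly perfect. So Proposition \ref{prop:upper} gives the opposite reduction.

Assume $A_{UP}\ne\emptyset$. Every analytic equivalence relation on a standard Borel space is Borel reducible to one on $2^{\nn}$: embed its domain as a Borel set, and make the remaining points singleton classes. Propositions \ref{prop:forward} and \ref{prop:backward} reduce the latter relation to $\qs$ on $\Met(\bA)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:types}]
Put $A_P=\Gamma$ for the properties $P$ that fail in the type $(u,v,w)$, and $A_P=\emptyset$ for the others. By Lemma \ref{lem:local}, we have $\Met(\bA)\subset\Met(u,v,w)$. So Theorem \ref{thm:sing} gives the lower bounds. The upper bounds are Proposition \ref{prop:upper} for $w=1$, and Lemma \ref{lem:borel} for $w=0$.
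\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
In both cases of Theorem \ref{thm:sing}, the relation $\ell^{\infty}$ is Borel reducible to $\qs$ on $\Met(\bA)$. By Theorem \ref{thm:ros}, so are the $\sigma$-compact relations of equality on $\Gamma$ and $E_1$. The first gives (1), since $\card\Met=2^{\aleph_0}$. The second gives (2) by Theorem \ref{thm:kl}. Here we use that isomorphism of countable structures is an orbit relation, and that homeomorphism of compact metrizable spaces is Borel reducible to one (see \cite{Z}).

We prove (3). If $A_{UP}=\emptyset$, then the class of any $d\in\Met(\bA)$ lies in the Borel set of uniformly perfect metrics, and it is Borel by Proposition \ref{prop:upper}. If $A_{UP}\ne\emptyset$, take an analytic non-Borel set $B\subset2^{\nn}$. Let $E$ be the relation whose classes are $B$ and the singletons outside $B$. For $x\in B$, the preimage of the class of $d_x$ under the continuous map $y\mapsto d_y$ is $B$. Hence this class is not Borel.
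\end{proof}

\end{document}
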